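\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ov}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inte}{int}

\title[Visibility colorings and convex covers]{Visibility colorings and convex covers in dimensions three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The chromatic number $\chi(X)$ of a set $X\subseteq\R^d$ is the least number of colors for which points of equal color see each other within $X$. The convexity number $\gamma(X)$ is the least number of convex sets whose union is $X$. Cibulka {\em et al.}\ showed that $\gamma$ is bounded by a function of $\chi$ in the plane but not in $\R^5$, and they asked about $\R^3$ and $\R^4$. We settle both cases. First, in $\R^4$ there is no bound: sets with $\chi=2$, and compact sets with $\chi=4$, can have arbitrarily large convexity number. Both values are optimal. Second, in $\R^3$ there is a bound, and it holds for arbitrary sets. Its proof involves convex unions that resemble the rigid structures used in the theory of convex neural codes.
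\end{abstract}

\maketitle

\section{Introduction}

Suppose that a set $X\subseteq \R^d$ can be colored with few colors so that any two points of the same color are joined by a segment inside $X$. Must $X$ be a union of few convex sets? The least number of colors is the {\em chromatic number} $\chi(X)$, and the least number of convex sets is the {\em convexity number} $\gamma(X)$. Clearly $\chi(X)\le\gamma(X)$. A reverse bound is harder, because a coloring tests only segments, while a convex set contains every simplex spanned by its points.

Questions of this kind go back to Valentine~\cite{Val}. For closed planar sets, $\gamma$ is bounded by a polynomial in the largest number of pairwise invisible points~\cite{PS,MV}. For arbitrary planar sets that number gives no bound, and Matou\v{s}ek and Valtr conjectured that $\chi$ does~\cite{MV}. Lawrence and Morris proved this for complements of finite sets~\cite{LM} (see~\cite{KP} for recent work on such sets), and Cibulka {\em et al.}\ proved it in general~\cite{Cib}.

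In higher dimensions the bound can fail. Cibulka {\em et al.}\ found sets in $\R^5$ with $\chi=2$ and arbitrarily large $\gamma$, as well as closed examples with $\chi\le 6$ in $\R^5$ and with $\chi\le4$ in $\R^6$. They asked whether $\gamma$ is bounded in terms of $\chi$ for all sets in $\R^3$, and for all sets in $\R^4$~\cite[Problem~1]{Cib}. We know of no published answer in either case.

Here we answer both questions. In $\R^4$ the answer is no (Theorem~\ref{thm:four}). Our examples have $\chi=2$, or else are compact and have $\chi\le4$. The value $4$ cannot be lowered in any dimension (Proposition~\ref{prop:sharp}). In $\R^3$ the answer is yes, with no assumption of closedness or measurability (Theorem~\ref{thm:three}). Thus, {\em $\gamma$ is bounded by a function of $\chi$ on subsets of $\R^d$ if and only if $d\le 3$.}

One step of our approach in $\R^3$ is related to an idea of Chan, Johnston, Lent, Ruys de Perez, and Shiu~\cite{Chan}. They observed that covering relations among closed convex sets, combined with a minimum-distance argument, can force a union to be convex. They called such unions {\em rigid structures} and used them to show that certain neural codes have no closed-convex realization. We borrow their term, and we also use a minimum-distance argument to produce convex sets. The main ingredient is a splitting theorem (Theorem~\ref{thm:split}), which removes the cohomological obstructions to rigidity at the price of a bounded number of colors.

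The article is organized as follows. Section~\ref{sec:back} collects definitions and the results that we quote. Section~\ref{sec:four} treats dimension four and is independent of the later sections. Section~\ref{sec:cap} proves a coloring theorem for graphs in $\R^3$, and Section~\ref{sec:rigid} uses it to build rigid structures. Section~\ref{sec:three} completes the proof in dimension three, and Section~\ref{sec:disc} is a discussion.

\section{Background}\label{sec:back}

This section covers visibility (Section~\ref{sec:vis}), rigid structures (Section~\ref{sec:rig}), and the graph theory that we need (Section~\ref{sec:graphs}). We write $[n]=\{1,\dots,n\}$, and $[x,y]$ denotes a closed segment.

\subsection{Visibility and convex covers}\label{sec:vis}

\begin{definition}
Points $x,y\in X$ {\em see each other} if $[x,y]\subseteq X$. A {\em seeing set} is a subset of $X$ in which every two points see each other. The numbers $\chi(X)$ and $\gamma(X)$ are the least numbers of seeing sets and of convex subsets, respectively, that cover $X$.
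\end{definition}

Intersecting $X$ with a convex set does not increase $\chi$.

\begin{example}[A seeing set that lies in no convex subset]\label{ex:tri}
Let $X$ be a triangle with its barycenter $q$ removed. From each pair of opposite rays issuing from $q$, color one black and the other white. Both color classes are seeing sets, and we may make all three vertices black. However, no convex subset of $X$ contains all three vertices.
\end{example}

The planar case is due to Cibulka {\em et al.}~\cite[Theorem~2]{Cib}.

\begin{proposition}\label{prop:plane}
For every $k$ there is an integer $f_2(k)$ such that every $X\subseteq\R^2$ with $\chi(X)\le k$ satisfies $\gamma(X)\le f_2(k)$.
\end{proposition}

The next lemma follows from compactness of the product $[g]^A$ (cf.~\cite{LHK}).

\begin{lemma}\label{lem:compact}
Let $A\subseteq X$. If every finite subset of $A$ splits into at most $g$ parts whose convex hulls lie in $X$, then $A$ is covered by $g$ convex subsets of $X$.
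\end{lemma}

\subsection{Rigid structures}\label{sec:rig}

In~\cite[\S4]{Chan}, a union of closed convex sets is proved to be convex by two devices. One is to choose a point at minimum distance. The other is to follow a segment that is covered by closed sets. The following elementary lemmas are similar in spirit.

\begin{lemma}[Minimum distance]\label{lem:near}
Let $Z\subseteq\R^d$ be closed, let $u\notin Z$, and let $q$ be a point of $Z$ nearest to $u$. Then $q$ sees no point of $Z$ in the open half-space
\[
\{y : (y-q)\cdot(u-q)>0\}.
\]
This half-space contains $u$.
\end{lemma}

\begin{proof}
If $y$ is in the half-space, then the points of $[q,y]\sm\{q\}$ close to $q$ are nearer to $u$ than $q$ is. So they are not in $Z$.
\end{proof}

\begin{lemma}[A rigid union]\label{lem:rigid}
Let $P$ be convex, let $K$ be closed and convex, and let $\xi\colon P\sm K\to\F_2$ be locally constant. Then $(P\cap K)\cup\xi^{-1}(\epsilon)$ is convex for each $\epsilon\in\F_2$.
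\end{lemma}

\begin{proof}
Take a segment with both ends in this union. It meets $K$ in a possibly empty interval. Each component of the rest of the segment contains an end, so $\xi=\epsilon$ on it.
\end{proof}

\subsection{Burling graphs and asymptotic dimension}\label{sec:graphs}

All graphs are finite. A class of graphs is {\em hereditary} if it is closed under induced subgraphs. It is {\em $\chi$-bounded} if the chromatic number of its members is bounded by a function of their clique number.

We use the description of Burling graphs by Pournajafi and Trotignon~\cite[Theorem~4.9]{PT}. Take a rooted tree in which each non-leaf has one distinguished child, its {\em last-born}. Each vertex $v$ that is neither the root nor a last-born chooses a possibly empty downward path that starts at the last-born of the parent of $v$. Form the graph in which each such $v$ is joined to all vertices of its chosen path. The {\em Burling graphs} are the induced subgraphs of the graphs obtained in this way.

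A class has {\em asymptotic dimension at most $m$} if there is a function $D$ with the following property. For every $\delta$, the vertices of each graph in the class can be partitioned into sets of diameter at most $D(\delta)$, and these sets can be given $m+1$ colors so that distinct sets of the same color are at distance greater than $\delta$. Distances are measured in the whole graph.

A {\em string graph} is an intersection graph of curves in the plane or, equivalently, of connected polygonal sets. We quote two recent theorems.

\begin{proposition}[Davies~\cite{Dav}]\label{prop:string}
The class of string graphs has asymptotic dimension at most $2$.
\end{proposition}

\begin{proposition}[Abrishami {\em et al.}~{\cite[Theorem~1.4]{Abr}}]\label{prop:burling}
A hereditary class that has finite asymptotic dimension and omits some Burling graph is $\chi$-bounded.
\end{proposition}

\section{Precluding a bound in dimension four}\label{sec:four}

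The main result of this section is the following.

\begin{theorem}[No bound in $\R^4$]\label{thm:four}
For every $g\ge1$ there exist
\begin{enumerate}
\item a star-shaped set $X\subseteq\R^4$ with $\chi(X)=2$ and $\gamma(X)>g$, and
\item a compact star-shaped set $X'\subseteq\R^4$ with $\chi(X')\le4$ and $\gamma(X')>g$.
\end{enumerate}
\end{theorem}

As in~\cite{Cib}, we puncture triangular faces of a polytope. The examples there come from cyclic polytopes, and the task in $\R^4$ is to find a polytope with enough faces. We do this in Section~\ref{sec:poly}, prove the theorem in Section~\ref{sec:pf4}, and show that it is sharp in Section~\ref{sec:sharp}.

\subsection{A polytope with a facet in every large set of vertices}\label{sec:poly}

\begin{proposition}\label{prop:poly}
For every $\varepsilon\in(0,1]$ there are a simplicial $4$-polytope, with $n$ vertices for some $n$, and a family $\mathcal F$ of its facets such that:
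\begin{enumerate}
\item two members of $\mathcal F$ share at most one vertex, and
\item every set of at least $\varepsilon n$ vertices contains all four vertices of some member of $\mathcal F$.
\end{enumerate}
\end{proposition}

The proof combines two known ideas. One is the digit-by-digit exposure of a random planar set, due to Chen, Pach, Szegedy, and Tardos~\cite{CPST}. The other is the exponential map that turns empty boxes into faces, as in~\cite{BPS}.

\begin{proof}
Let $p=5^{-10/\varepsilon}$. Choose integers $L\ge 10/(p\varepsilon)$ and $n\ge 15\cdot5^L/\varepsilon$.

\smallskip\noindent{\bf Step One: quadruples.}
Give each $i\in[n]$ an independent, uniformly random word $w(i)\in\{0,1,2,3,4\}^L$. For $t\in[L]$, a {\em $t$-strip} is a maximal set of indices whose words have the same first $t-1$ digits. A quadruple $i_1<i_2<i_3<i_4$ in a $t$-strip is {\em selected at level $t$} if its $t$-th digits are $1,0,3,2$, in this order, and every other index of the strip between $i_1$ and $i_4$ has $t$-th digit $4$.

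Two quadruples selected at the same level are disjoint, because two occurrences of the block $1032$ cannot overlap. The indices of a quadruple selected at level $t$ lie in four different strips at every later level. Hence two selected quadruples share at most one index.

Fix $I\subseteq[n]$ with $|I|\ge\varepsilon n$, and condition on the first $t-1$ digits of all words. In each $t$-strip, group the members of $I$ into consecutive fours, discarding at most three. This gives at least $(\varepsilon n-3\cdot5^L)/4\ge\varepsilon n/5$ groups. The {\em span} of a group is the set of indices of its strip from its first member to its last. The spans are disjoint, so at least $\varepsilon n/10$ of them have size at most $10/\varepsilon$. The corresponding groups are selected at level $t$ independently, each with probability at least $p$.

Multiplying over the levels, we find that $I$ contains no selected quadruple with probability at most $(1-p)^{L\varepsilon n/10}\le e^{-n}$. There are at most $2^n$ sets $I$. So we can fix the words so that every such $I$ contains a selected quadruple.

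\smallskip\noindent{\bf Step Two: empty boxes.}
Let $y_i\in[n]$ be the rank of the pair $(w(i),i)$ in lexicographic order, and consider the planar points $(i,y_i)$. A quadruple selected at level $t$ satisfies $y_{i_2}<y_{i_1}<y_{i_4}<y_{i_3}$. So each side of its bounding box
\[
[a,b]\times[c,d]=[i_1,i_4]\times[y_{i_2},y_{i_3}]
\]
contains exactly one of its four points, and no point is on two sides. An index $i$ with $c\le y_i\le d$ lies in the same $t$-strip and has $t$-th digit at most $3$. Hence the box contains no fifth point.

\smallskip\noindent{\bf Step Three: facets.}
Let $v_i=(8^{i},8^{-i},8^{y_i},8^{-y_i})$ and $P=\conv\{v_1,\dots,v_n\}$. The first two coordinates trace a strictly convex curve, so every $v_i$ is a vertex. For a selected quadruple with box $[a,b]\times[c,d]$, let $\Phi$ be the diagonal linear map with
\[
\Phi(v_i)=(8^{i-b},\,8^{a-i},\,8^{y_i-d},\,8^{c-y_i}).
\]
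Suitably ordered, the images of the four points are the rows of a matrix $\mathrm{Id}+E$, where $E$ has zero diagonal and entries in $[0,1/8]$. This matrix is invertible. The solution of $(\mathrm{Id}+E)\lambda=(1,1,1,1)$ satisfies $\|\lambda\|_\infty\le 8/5$, so each of its entries is at least $1-\frac38\cdot\frac85=\frac25$.

For any other index $i$, the point $(i,y_i)$ is outside the box, so some coordinate of $\Phi(v_i)$ is at least $8$. Thus $\lambda\cdot\Phi(v_i)\ge16/5>1$, and the quadruple spans a tetrahedral facet of $P$. A small perturbation makes $P$ simplicial and preserves these facets and all vertices.
\end{proof}

\begin{remark}
Proposition~\ref{prop:poly} shows that the transversal ratio of the facets of a simplicial $4$-polytope, a quantity studied in~\cite{BDL}, can be arbitrarily close to $1$. We use this only as a tool and make no claim of priority for it.
\end{remark}

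\subsection{Proof of Theorem~\ref{thm:four}}\label{sec:pf4}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Take $P$ and $\mathcal F$ from Proposition~\ref{prop:poly} with $\varepsilon=1/g$. Choose one triangle in each member of $\mathcal F$, and let $\mathcal T$ be the set of these triangles. Two of them intersect in at most a vertex. Let $q_T$ be the barycenter of $T\in\mathcal T$.

If $g$ convex sets cover the vertices of $P$, then one of them contains a triangle of $\mathcal T$. Therefore, any set that contains all vertices of $P$ and none of the points $q_T$ has $\gamma>g$.

(1): Let $X=P\sm\{q_T:T\in\mathcal T\}$. Since $T$ is a face, a segment in $P$ with $q_T$ in its relative interior lies in $T$. So every interior point of $P$ sees all of $X$. Color each $T\sm\{q_T\}$ as in Example~\ref{ex:tri}, with black vertices, and color the rest of $X$ black. Two points that do not see each other lie on opposite rays in some $T$, so their colors differ. Hence $\chi(X)=2$.

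(2): Choose $\rho>0$ so that each $q_T$ is at distance more than $2\rho$ from the edges of $T$, and each $T$ is at distance more than $2\rho$ from the vertices of $P$ outside it. Let $B$ be the union of the open balls of radius $\rho$ about the vertices, and fix $o\in\inte P$. For small $\eta\in(0,\rho)$, the open $\eta$-neighborhoods $N_T$ of the triangles avoid $o$, and the sets $N_T\sm B$ are pairwise disjoint.

Fix $T$. Let $h$ be an affine function that is zero on $T$ and negative on $P\sm T$. Let $\beta_1,\beta_2,\beta_3$ be affine functions on $\R^4$ that extend the barycentric coordinates of $T$. Put
\[
H_i^T=\{\beta_i-\tfrac13+\delta+\Lambda h>0\}\quad(i=1,2,3),
\qquad W_T=H_1^T\cap H_2^T\cap H_3^T .
\]
Choose $\delta>0$ small and then $\Lambda$ large. By compactness, each $P\cap H_i^T$ lies in $N_T$, and $P\cap W_T$ lies within distance $\rho$ of $q_T$. Also $q_T\in W_T$. Thus $X'=P\sm\bigcup_T W_T$ is compact and has $\gamma(X')>g$.

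Suppose that $x,y\in X'$ and that $[x,y]$ meets $W_T$. Each $H_i^T$ contains $x$ or $y$, and neither point is in all three half-spaces. So both points lie in $\bigcup_iH_i^T$, and hence in $N_T$. In particular, $o$ sees all of $X'$.

Give each $x\in X'\cap(N_T\sm B)$ a color $i\in\{1,2,3\}$ such that $x\notin H_i^T$. Give all other points color $4$. Let $x,y,T$ be as in the previous paragraph. If both points have color $i\le3$, then $[x,y]$ misses $H_i^T$. If both have color $4$, then both are within $\rho$ of vertices of $T$, so $[x,y]$ stays within $\rho$ of an edge of $T$. In either case $[x,y]$ misses $W_T$, a contradiction. Hence $\chi(X')\le4$.
\end{proof}

\subsection{Sharpness}\label{sec:sharp}

A set with $\chi=1$ is convex, so Theorem~\ref{thm:four}(1) is optimal. The next result shows that part (2) is optimal too. The case $\chi=2$ is due to McKinney~\cite{McK}.

\begin{proposition}\label{prop:sharp}
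If $X\subseteq\R^d$ is closed and $\chi(X)\le3$, then $\gamma(X)=\chi(X)$.
\end{proposition}

\begin{proof}
Color $X$ with $\chi(X)$ colors so that the classes are seeing sets. Suppose that the convex hull of some class, say the red one, is not contained in $X$. A smallest set of red points with this property spans a simplex $\Delta\not\subseteq X$, of dimension at least $2$, whose relative boundary lies in $X$. We work in the affine hull of $\Delta$ and put $Z=X\cap\Delta$.

Let $u\in\Delta$ be farthest from $Z$, and let $q$ be any point of $Z$ nearest to $u$. The half-space of Lemma~\ref{lem:near} contains $u$, so it contains a vertex of $\Delta$. It also contains all other nearest points. Hence the nearest points have distinct colors, none of them red, and so there are at most two.

If $u$ were not the midpoint of two nearest points, there would be a direction $w$ with $w\cdot(q-u)<0$ for each nearest point $q$. By compactness, moving $u$ slightly along $w$ would increase its distance from $Z$. So $u$ is the midpoint of two nearest points $q_1,q_2$.

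A line through $u$ orthogonal to $[q_1,q_2]$ meets the boundary of $\Delta$ in two points $y_1,y_2$. These do not see each other, and by Lemma~\ref{lem:near} they see neither $q_1$ nor $q_2$. So $q_1,q_2,y_1,y_2$ need four colors, a contradiction.
\end{proof}

\section{Coloring cap graphs}\label{sec:cap}

We now turn to $\R^3$. The result of this section, Theorem~\ref{thm:cap}, supplies the colors used in Section~\ref{sec:rigid}. We prove it by checking the hypotheses of Proposition~\ref{prop:burling} in Sections~\ref{sec:asdim} and~\ref{sec:Q}.

\begin{definition}
A {\em cap} is an open half-space of $\R^3$ lying above a non-vertical plane. A graph is a {\em cap graph} if its vertices can be placed in $\R^3$ so that each edge $uv$ has a cap $H(uv)$ such that:
\begin{enumerate}
\item $H(uv)$ contains $u$ and $v$, and
\item every vertex in the closure of $H(uv)$ is a neighbor of $u$ or of $v$.
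\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:cap}
The class of cap graphs is $\chi$-bounded.
\end{theorem}

We identify vertices with their positions and edges with segments. All projections are vertical. The conditions above are open, so we assume general position: no four vertices are coplanar, no three have collinear projections, and no three segments between vertices have projections with a common interior point.

A segment {\em passes over} another if their projections cross and the first is higher at the crossing. Caps are convex and closed upward, and their complements are convex. This gives the following rule:
\begin{equation}\label{eq:over}
\text{if a segment passes over an edge $e$, then one of its ends lies in $H(e)$.}
\end{equation}

\subsection{Asymptotic dimension}\label{sec:asdim}

\begin{lemma}\label{lem:asdim}
The class of cap graphs is hereditary and has asymptotic dimension at most $2$.
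\end{lemma}

\begin{proof}
Deleting vertices preserves the definition. For a cap graph $G$, let $R_v$ be the projection of the union of $v$ and the edges at $v$. The intersection graph $G'$ of the sets $R_v$ is a string graph that contains $G$. If $R_u$ meets $R_v$, then $d_G(u,v)\le3$ by~\eqref{eq:over}. Hence $d_{G'}\le d_G\le3d_{G'}$. The partitions that Proposition~\ref{prop:string} gives for $G'$ therefore work for $G$, with $D$ replaced by $3D$.
\end{proof}

\subsection{A Burling graph that is not a cap graph}\label{sec:Q}

\begin{definition}
The graph $Q_n$ has vertices $a_1,\dots,a_n$ and $b_1,\dots,b_n$, joined by internally disjoint paths
\[
P_{ij}=b_i\;p_{ij}\;t_{ij}\;q_{ij}\;r_{ij}\;s_{ij}\;a_j\qquad(i,j\in[n]).
\]
Its only other edges are $t_{ij}a_k$ for all $k>j$. We call the first index the {\em row} and the second the {\em column}.
\end{definition}

\begin{lemma}\label{lem:isburling}
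Every $Q_n$ is a Burling graph.
\end{lemma}

\begin{proof}
Start with the downward path $z_0,a_1,y_1,z_1,a_2,y_2,z_2,\dots,a_n,y_n,z_n,c,d,b_1$, in which each vertex is the last-born of the one before. Attach the following leaves.
\begin{center}
\begin{tabular}{lll}
\hline
Vertex & Parent & Chosen path\\
\hline
$s_{ij}$ & $z_{j-1}$ & $a_j,\ r_{ij}$\\
$r_{ij}$ & $a_j$ & $y_j,\ q_{ij}$\\
$q_{ij}$ & $y_j$ & $z_j,\ t_{ij}$\\
$t_{ij}$ & $z_j$ & from the last-born of $z_j$ down to $c$, then $p_{ij}$\\
$p_{ij}$ & $c$ & $d,\ b_i$\\
$b_i$ $(i\ge2)$ & $d$ & empty\\
\hline
\end{tabular}
\end{center}
Deleting $c$, $d$, and all $y_j$ and $z_j$ from the resulting graph leaves $Q_n$.
\end{proof}

\begin{proposition}\label{prop:notcap}
For large $n$, the graph $Q_n$ is not a cap graph.
\end{proposition}

The proof counts crossings modulo $2$, in the manner of the Hanani--Tutte theorem. Suppose that $Q_n$ is placed as a cap graph. An {\em elbow} is one of the two-edge paths $h_{ij}=p_{ij}t_{ij}q_{ij}$ or $s_{ik}a_ks_{lk}$ with $i\ne l$. Its middle vertex is its {\em center}. Each end of an elbow lies in a cap that we call its {\em guard}:
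\begin{center}
\begin{tabular}{lll}
\hline
End & Guard & Vertices that the guard may contain\\
\hline
$p_{ij}$ & $H(b_ip_{ij})$ & $b_i,\ t_{ij},\ p_{i1},\dots,p_{in}$\\
$q_{ij}$ & $H(q_{ij}r_{ij})$ & $t_{ij},\ q_{ij},\ r_{ij},\ s_{ij}$\\
$s_{ik}$ & $H(r_{ik}s_{ik})$ & $q_{ik},\ r_{ik},\ s_{ik},\ a_k$\\
\hline
\end{tabular}
\end{center}
Two elbows are {\em far} if they are disjoint and no edge joins them. In that case, the cap of an edge of one contains no vertex of the other, and their projections are disjoint by~\eqref{eq:over}.

For an elbow $g$, let $\ov{xy}{g}\in\F_2$ be the number of edges of $g$ that $[x,y]$ passes over. In all uses of the next lemma, general position ensures that the projections of $g$ and of the sides of the triangle meet only in proper crossings.

\begin{lemma}[Triangles]\label{lem:tri}
Let $x,y,z$ lie in a cap that contains no vertex of the elbow $g$, and let them lie outside both guards of $g$. Then
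\[
\ov{xy}{g}+\ov{yz}{g}+\ov{xz}{g}=0.
\]
\end{lemma}

\begin{proof}
The triangle $xyz$ lies in the cap and $g$ lies outside it. So the triangle is higher than $g$ wherever their projections meet. The triangle misses both guards, so no end of $g$ lies directly below it. Hence both ends of $g$ project outside the triangle, and $g$ crosses its boundary in projection an even number of times.
\end{proof}

\begin{lemma}[Order of crossings]\label{lem:order}
Let $g,g'$ be far elbows with centers $c,c'$. Let $vw$ be an edge disjoint from both, such that $w$ has no neighbor on either. Assume that the guards of $g$ contain none of $v,w,c'$, and that the guards of $g'$ contain none of $v,w,c$. Put $m=\ov{vw}{g}$ and $m'=\ov{vw}{g'}$. Then
\[
mm'=m'\,\ov{vc'}{g}+m\,\ov{vc}{g'}.
\]
\end{lemma}

\begin{proof}
Let $z\in[v,w]$ lie directly above an edge $e'$ of $g'$. Then $z\in H(e')$ and $w\notin H(e')$, so $v\in H(e')$. Apply Lemma~\ref{lem:tri} to $v,z,c'$ and the elbow $g$. The side $[z,c']$ projects into the projection of $e'$, so it contributes nothing. Hence $\ov{vz}{g}=\ov{vc'}{g}$.

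Now consider the pairs $(y,z)$ of points of $[v,w]$ with $y$ directly above $g$ and $z$ directly above $g'$. Their number is $mm'$ modulo $2$. We have shown that the number with $y$ nearer to $v$ is $m'\ov{vc'}{g}$ modulo $2$. By symmetry, the number with $z$ nearer to $v$ is $m\ov{vc}{g'}$ modulo $2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:notcap}]
Let $i\ne l$ and $j<k$. The only edge between $P_{ij}$ and $P_{lk}$ is $t_{ij}a_k$. By~\eqref{eq:over}, these paths can cross in projection only where $a_ks_{lk}$ crosses an edge of $h_{ij}$. For each of the two edges of $h_{ij}$, record whether $a_ks_{lk}$ passes over it, passes under it, or does not cross it.

By the product Ramsey theorem~\cite{GRS}, we can pass to six rows and six columns on which this record depends only on whether $l>i$ or $l<i$. These rows and columns induce a copy of $Q_6$, which we relabel accordingly.

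The paths $P_{ij}$ with $i,j\le3$ project to a drawing of $K_{3,3}$. In every generic drawing of $K_{3,3}$, the number of crossings between independent edges is odd~\cite{Kle}. There are nine independent pairs with $l>i$ and nine with $l<i$. Hence the number of crossings of $a_ks_{lk}$ with $h_{ij}$ has different parities for $l>i$ and for $l<i$. After reversing the order of the rows if necessary, one of the following holds for all $j<k$ and $i\neq l$:
\begin{itemize}
\item[{\bf A.}] $\ov{a_ks_{lk}}{h_{ij}}=1$ if and only if $l>i$.
\item[{\bf B.}] For a fixed letter $w\in\{p,q\}$, the edge $t_{ij}w_{ij}$ passes over $a_ks_{lk}$ if and only if $l>i$.
\end{itemize}
In the applications below, the hypotheses on guards can be read from the table above.

\smallskip\noindent{\bf Case A.}
Apply Lemma~\ref{lem:order} with $v=a_3$, $w=s_{l3}$, and $g=h_{32}$. The choices $(l,g')=(2,h_{11})$, $(4,h_{51})$, and $(6,h_{51})$ give, respectively,
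\[
\ov{a_3t_{11}}{g}=0,\qquad
\ov{a_3t_{32}}{h_{51}}=0,\qquad
\ov{a_3t_{51}}{g}+\ov{a_3t_{32}}{h_{51}}=1.
\]
Thus $\ov{a_3t_{11}}{g}\ne\ov{a_3t_{51}}{g}$.

Let $i\in\{1,5\}$. The edges $a_2s_{62}$ and $a_3s_{63}$ have the same record with respect to $h_{i1}$, so they pass over a common edge $e$ of $h_{i1}$. By~\eqref{eq:over}, the cap $H(e)$ contains $a_2$ and $a_3$, as well as $t_{i1}$. Neither $a_2$ nor $t_{i1}$ has a neighbor on $g$, so $\ov{a_2t_{i1}}{g}=0$. Lemma~\ref{lem:tri} now gives $\ov{a_3t_{i1}}{g}=\ov{a_2a_3}{g}$ for both values of $i$. This is a contradiction.

\smallskip\noindent{\bf Case B.}
Put $t=t_{21}$ and $t'=t_{41}$. For $k\in\{2,3,4\}$, put $g_k=s_{1k}a_ks_{3k}$ and $g_k^*=s_{1k}a_ks_{5k}$. Then
\[
\ov{tw_{21}}{g_k}=1,\qquad \ov{t'w_{41}}{g_k}=0,\qquad \ov{t'w_{41}}{g_k^*}=1.
\]
Let $k\ne k'$ be in $\{2,3,4\}$. Apply Lemma~\ref{lem:order} to $tw_{21}$ and $g_k,g_{k'}$, and then to $t'w_{41}$ and $g_k,g^*_{k'}$. We obtain
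\[
\ov{ta_{k'}}{g_k}+\ov{ta_k}{g_{k'}}=1
\qquad\text{and}\qquad
\ov{t'a_{k'}}{g_k}=0.
\]
Both $tw_{21}$ and $t'w_{41}$ pass over $a_{k'}s_{5k'}$, so the cap of that edge contains $t$, $t'$, and $a_{k'}$. By Lemma~\ref{lem:tri}, $\ov{tt'}{g_k}=\ov{ta_{k'}}{g_k}$. The same holds with $k$ and $k'$ exchanged, so
\[
\ov{tt'}{g_k}+\ov{tt'}{g_{k'}}=1.
\]
This says that the three elements $\ov{tt'}{g_k}$ of $\F_2$ are pairwise distinct, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
By Lemmas~\ref{lem:asdim} and~\ref{lem:isburling} and Proposition~\ref{prop:notcap}, the class satisfies the hypotheses of Proposition~\ref{prop:burling}.
\end{proof}

\section{Building rigid structures using cohomology}\label{sec:rigid}

Lemma~\ref{lem:rigid} concerns the complement of one convex set. In this section we extend it to complements of several convex sets in $\R^3$ (Theorem~\ref{thm:split}), and we apply the result to the closure of a colored set (Proposition~\ref{prop:closure}).

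We use singular cohomology with coefficients in $\F_2$. A class of positive degree is {\em trivial} on a subspace if its restriction is zero. A class of degree $0$ is a locally constant function, and it is {\em trivial} on a subspace if it is constant there.

\begin{theorem}[Splitting]\label{thm:split}
For every $M\ge1$ there is an integer $g(M)$ with the following property. Let $S\subseteq\R^3$ be finite, let $Y$ be a union of $M$ closed convex sets, let $q\ge0$, and let $\xi\in H^q(\conv S\sm Y)$. Then $S$ splits into at most $g(M)$ parts $S'$ such that $\xi$ is trivial on each $\conv S'\sm Y$.
\end{theorem}

We need only $q=0$ later, but the induction on $M$ passes through higher degrees.

\subsection{The case of one convex set}

\begin{lemma}\label{lem:one}
Theorem~\ref{thm:split} holds for $M=1$.
\end{lemma}

\begin{proof}
Write $K=Y$ and $P=\conv S$. We may assume that $K$ is nonempty, as otherwise every class is trivial.

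\smallskip\noindent{\bf Degree $q=0$.}
Split $S\sm K$ according to the value of $\xi$, and add $S\cap K$ to either part. Lemma~\ref{lem:rigid} shows that these two parts work.

\smallskip\noindent{\bf Degree $q=1$.}
Let $\alpha$ be a cocycle representing $\xi$, and write $\alpha(xy)$ for its value on a segment that misses $K$. Within any convex subset of $P\sm K$, the value of $\alpha$ on a path depends only on its ends, and $\alpha(xy)+\alpha(yz)=\alpha(xz)$. Define a graph $\Gamma$ on $S\sm K$ by joining $x$ and $y$ if $[x,y]$ misses $K$ and $\alpha(xy)=1$.

We first bound the chromatic number of $\Gamma$. Each edge lies in an open half-space $H$ disjoint from $K$. By additivity, $S\cap H$ induces a complete bipartite graph. Perturb each such $H$, without changing $S\cap H$, so that its boundary is non-vertical and avoids $S$. Let $\Gamma^+$ be the union of the complete bipartite graphs for which $H$ is a cap, and let $\Gamma^-$ be the union of the others. Then $\Gamma=\Gamma^+\cup\Gamma^-$, and $\Gamma^+$ is a cap graph.

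In a clique of $\Gamma^+$, the cap of an edge contains no third vertex of the clique. By~\eqref{eq:over}, after a small perturbation the clique projects to a plane drawing. So it has at most four vertices. By Theorem~\ref{thm:cap}, the chromatic number of $\Gamma^+$ is at most an absolute constant $c_0$. The same holds for $\Gamma^-$, by reflection. Hence $\Gamma$ has a proper coloring with $c_0^2$ colors. Color $S\cap K$ arbitrarily.

Let $S'$ be a color class, and let $p\in\conv S'\sm K$. Choose an affine function $f$ with $f(p)>0$ and $f\le0$ on $K$. Some $s\in S'$ has $f(s)>0$, and we put $\beta(p)=\alpha(ps)$. For fixed $f$, this value does not depend on $s$, because $S'$ spans no edge of $\Gamma$. Consequently it is locally constant as a function of $f$. The admissible functions $f$ form a convex set, so $\beta(p)$ does not depend on $f$ either.

Consider a path in $\conv S'$ from $p$ to $p'$ that stays in an open half-space disjoint from $K$. Using one point $s$ for both ends, we see that $\alpha$ takes the value $\beta(p)+\beta(p')$ on it. Every path in $\conv S'\sm K$ is a concatenation of such paths. So $\alpha$ is the coboundary of $\beta$ on $\conv S'\sm K$.

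\smallskip\noindent{\bf Degree $q\ge2$.}
Pick $o\in K$, and split $S$ in two by a plane through $o$. The convex hull $P'$ of either part does not contain $o$ in its interior. It suffices to show that $H_q(P'\sm K;\F_2)=0$.

Each homology class is represented by a simplicial cycle $z$, disjoint from $K$, in some triangulation of $P'$. As $P'$ is contractible, $z$ bounds a simplicial $(q+1)$-chain. If $q\ge3$, then this chain is zero. If $q=2$, then it is a set of tetrahedra whose union $B$ has its topological boundary in the support of $z$. The connected set $K$ misses this boundary and contains the point $o\notin\inte B$. So $K$ misses $B$, and $z$ bounds in $P'\sm K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:split}}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
We use induction on $M$, for all degrees at once. Let $M\ge2$, and write $Y=Y'\cup K$, where $Y'$ is a union of $M-1$ closed convex sets and $K$ is closed and convex. Then $Y'\cap K$ is also a union of $M-1$ closed convex sets. Every polytope $P$ has a Mayer--Vietoris sequence
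\[
H^q(P\sm Y')\oplus H^q(P\sm K)\longrightarrow H^q(P\sm Y)
\overset{\delta}{\longrightarrow} H^{q+1}\bigl(P\sm(Y'\cap K)\bigr),
\]
which is exact and is compatible with restriction to smaller polytopes.

By induction, $S$ splits into at most $g(M-1)$ parts $S_1$ such that $\delta\xi$ vanishes on $\conv S_1\sm(Y'\cap K)$. By exactness, on $\conv S_1\sm Y$ we have $\xi=\xi'+\xi''$, where $\xi'$ comes from $\conv S_1\sm Y'$ and $\xi''$ comes from $\conv S_1\sm K$. Split $S_1$ so that $\xi'$ becomes trivial, and split again so that $\xi''$ becomes trivial. Then $\xi$ is trivial on each final part. So we may take $g(M)=g(M-1)^2g(1)$.
\end{proof}

\subsection{Covering the closure}

The convex hulls of the color classes of $X$ may extend far outside $X$. We correct this by working through their intersections, starting with the smallest.

\begin{proposition}\label{prop:closure}
For every $k$ there is an integer $N(k)$ such that, if $X\subseteq\R^3$ and $\chi(X)\le k$, then $\cl X$ is a union of $N(k)$ closed convex sets.
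\end{proposition}

\begin{proof}
Let $Z=\cl X$, which we assume is nonempty. The closures $A_1,\dots,A_k$ of the color classes are seeing sets of $Z$, and they cover $Z$. Put $K_c=\cl(\conv A_c)$. For $I\subseteq[k]$, put $K_I=\bigcap_{c\in I}K_c$, with $K_\emptyset=\R^3$. By Lemma~\ref{lem:near},
\begin{equation}\label{eq:near}
\text{if $u\notin Z$ has a nearest point of $Z$ in $A_c$, then $u\notin K_c$.}
\end{equation}
In particular, $K_{[k]}\subseteq Z$.

We show by induction on $j=k-|I|$ that $Z\cap K_I$ is a union of $N_j$ closed convex sets, where $N_j$ depends only on $j$ and $k$. We may take $N_0=1$. For $j\ge1$, let
\[
Y=\bigcup_{c\notin I}\bigl(Z\cap K_{I\cup\{c\}}\bigr).
\]
This is a union of $M=kN_{j-1}$ closed convex sets, some possibly empty.

We claim that the indicator function of $Z$ is locally constant on $K_I\sm Y$. This is clear at points outside $Z$. Let $p\in(Z\cap K_I)\sm Y$, and choose $\eta>0$ smaller than the distance from $p$ to every $K_c$ with $c\notin I$. Suppose that $u\in K_I\sm Z$ satisfies $|u-p|<\eta/2$. A point of $Z$ nearest to $u$ is within $\eta$ of $p$, so it lies in some $A_c$ with $c\in I$. This contradicts~\eqref{eq:near}, and the claim follows.

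Let $S$ be a finite subset of $(Z\cap K_I)\sm Y$. By Theorem~\ref{thm:split}, it splits into at most $g(M)$ nonempty parts $S'$ such that the indicator function is constant on $\conv S'\sm Y$. The constant is $1$, because this set contains $S'$. As $Y\subseteq Z$, we get $\conv S'\subseteq Z\cap K_I$. By Lemma~\ref{lem:compact}, and after taking closures, we may take $N_j=M+g(M)$. The case $I=\emptyset$ is the proposition.
\end{proof}

\section{Convex covers in dimension three}\label{sec:three}

We can now state and prove our second main result.

\begin{theorem}[A bound in $\R^3$]\label{thm:three}
For every $k$ there is an integer $f_3(k)$ such that every set $X\subseteq\R^3$ with $\chi(X)\le k$ is a union of $f_3(k)$ convex sets.
\end{theorem}

By Proposition~\ref{prop:closure}, the remaining difficulty lies in the points of $\cl X$ that are missing from $X$. Section~\ref{sec:holes} treats the points missing from the interior of a convex piece, and Section~\ref{sec:bdry} treats those missing from its boundary.

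\subsection{Missing interior points}\label{sec:holes}

In this subsection, $U\subseteq\R^3$ is open and convex, and $\chi(X)\le k$. A flat $A$ that meets $U$ is {\em full} if $X\cap A\cap U$ is dense in $A\cap U$. In particular, a point of $U$ is full if and only if it lies in $X$.

\begin{lemma}\label{lem:full}
Let $A$ be a full flat of positive dimension. Then all but finitely many hyperplanes of $A$ that meet $U$ are full.
\end{lemma}

\begin{proof}
Suppose that $2^{k+1}$ such hyperplanes $B_i$ are not full. Each contains a relatively open ball $D_i\subseteq U\sm X$. Choose $z_i\in D_i$ on none of the other hyperplanes. By repeatedly keeping the larger side, we can select and relabel $k+1$ of the hyperplanes so that, for each $i$, the points $z_j$ with $j>i$ are all on one side of $B_i$.

For $i=k+1,k,\dots,1$ in turn, choose $x_i\in X\cap A$ close to $z_i$ and on the side of $B_i$ opposite to these later points. This is possible because $A$ is full. If $x_i$ is close enough to $z_i$, then it is on the same side as $z_i$ of each earlier hyperplane, and each segment $[x_i,x_j]$ with $j>i$ meets $D_i$. So no two of $x_1,\dots,x_{k+1}$ see each other, a contradiction.
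\end{proof}

The next proof uses the shift-graph construction of~\cite[\S3.1]{Cib}. There, the complement of $X$ is assumed to have measure zero near the missing points. Lemma~\ref{lem:full} allows us to drop that assumption.

\begin{proposition}\label{prop:holes}
If $X\cap U$ is dense in $U$, then $U\sm X$ is covered by at most $m(k)$ planes, where $m(k)$ depends only on $k$.
\end{proposition}

\begin{proof}
It suffices to bound the size of a subset of $U\sm X$ in which any four or fewer points are affinely independent. Indeed, if such a subset is maximal, then the flats spanned by at most three of its points cover $U\sm X$.

Choose $n$ so that every $k$-coloring of the $5$-subsets of $[n]$ is constant on the $5$-subsets of some $6$-set. If our subset is large enough, then by Ramsey's theorem it contains points $q_1,\dots,q_n$ whose increasing quadruples all have the same orientation. Below, indices always satisfy $a<b<c<d<e<f$.

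Choose a nonzero affine function $\varphi_{abc}$ that vanishes at $q_a,q_b,q_c$ and is positive at every $q_d$. Choose an affine function $\psi_{abc}$ that vanishes at $q_a,q_b$ and equals $1$ at $q_c$. For a parameter $s_{abc}\in(0,\delta)$, put
\[
G_{abc}=\varphi_{abc}+s_{abc}\,\psi_{abc},\qquad \Pi_{abc}=\{G_{abc}=0\}.
\]
The planes given by two different values of $s_{abc}$ meet exactly in the line through $q_a$ and $q_b$.

If all parameters were zero, then $\Pi_{abc}$, $\Pi_{bcd}$, and $\Pi_{cde}$ would meet exactly in $q_c$. So for small $\delta$ the following hold, for every choice of the parameters:
\begin{itemize}
\item $q_a\notin\Pi_{bcd}$, and $\ell_{abcd}=\Pi_{abc}\cap\Pi_{bcd}$ is a line through $q_b$;
\item $\Pi_{abc}\cap\ell_{bcde}$ is a single point $p_{abcde}$, which is in $U$, is close to $q_c$, and is off the line through $q_a$ and $q_b$;
\item $G_{abc}(p_{bcdef})>\delta$.
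\end{itemize}

Choose the parameters $s_{abc}$ in decreasing order of $c$. When choosing $s_{abc}$, we require that the plane $\Pi_{abc}$, all the lines $\ell_{abcd}$, and all the points $p_{abcde}$ be full. These are hyperplanes of $\R^3$, of $\Pi_{bcd}$, and of $\ell_{bcde}$, respectively, and the latter flats are already known to be full. By the first two items, different values of $s_{abc}$ give different planes, lines, and points. So Lemma~\ref{lem:full} excludes only finitely many values.

Now all points $p_{abcde}$ lie in $X$. By the choice of $n$, some pair $p_{abcde}$, $p_{bcdef}$ has the same color. These two points lie on the line $\ell_{bcde}$, as does $q_c$, and
\[
G_{abc}(p_{abcde})=0<G_{abc}(q_c)=s_{abc}<G_{abc}(p_{bcdef}).
\]
So the point $q_c\notin X$ lies between them, a contradiction.
\end{proof}

\subsection{Missing boundary points}\label{sec:bdry}

A {\em star coloring} of a graph is a proper coloring in which no path on four vertices uses only two colors. Every planar graph has a star coloring with $20$ colors~\cite{Alb}.

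\begin{proposition}\label{prop:bdry}
Let $\chi(X)\le k$, and let $U\subseteq X$ be a nonempty open convex subset of $\R^3$. Then $X\cap\cl U$ is covered by $20\,(f_2(k)+1)^{20}$ convex subsets of $X$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:compact}, it suffices to split a finite set $S\subseteq X\cap\cl U$. Let $P$ be the convex hull of $S$ and four affinely independent points of $U$. Then $\inte P\subseteq U\subseteq X$. By Proposition~\ref{prop:plane}, for each facet $F$ the set $X\cap F$ is a union of $f_2(k)$ convex sets. For $x\in S\cap F$, let $\kappa_F(x)$ be the index of one of these sets that contains $x$.

Consider the bipartite graph that joins each point of $S$ to the facets containing it. This graph is planar: on $\partial P$, join a generic point of each facet $F$ to the points of $S\cap F$. Let $\sigma$ be a star coloring of it with $20$ colors.

The {\em type} of $x\in S$ consists of $\sigma(x)$ together with one entry for each of the $20$ colors $j$. This entry is $\kappa_F(x)$ if $F$ is the only facet of color $j$ containing $x$, and it is blank if there is no unique such facet. There are at most $20\,(f_2(k)+1)^{20}$ types.

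Let distinct points $x,y\in S\cap F$ have the same type. If either point were in a second facet of color $\sigma(F)$, then the path $x,F,y$ would extend to a two-colored path on four vertices. Hence $\kappa_F(x)=\kappa_F(y)$.

So, if $S'$ is the set of points of one type, then $\conv(S'\cap F)\subseteq X$ for every facet $F$. Each point of $\conv S'$ lies in $\inte P$ or in some $\conv(S'\cap F)$. Therefore $\conv S'\subseteq X$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:three}}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Proposition~\ref{prop:closure}, $\cl X$ is a union of $N(k)$ closed convex sets. It suffices to cover $X\cap C$ for each of these sets $C$. If $\dim C\le2$, then Proposition~\ref{prop:plane} applies to $X\cap C$.

Otherwise, $X$ is dense in $\inte C$. By Proposition~\ref{prop:holes}, the set $\inte C\sm X$ lies in $m(k)$ planes. These planes cut $\inte C$ into at most $2^{m(k)}$ open convex cells. Each cell is contained in $X$, and the closures of the cells cover $C$. Applying Proposition~\ref{prop:bdry} to each cell, we obtain
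\[
\gamma(X)\le N(k)\cdot2^{m(k)}\cdot20\,(f_2(k)+1)^{20}.\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:disc}

Theorems~\ref{thm:four} and~\ref{thm:three} determine the dimensions in which a coloring by seeing sets can be converted into a cover by convex sets. The threshold is already visible on the boundary of a polytope. In $\R^3$, planarity allows convex covers of the facets to be combined (Proposition~\ref{prop:bdry}). In $\R^4$, every coloring of the vertices with a given number of colors may leave some facet monochromatic (Proposition~\ref{prop:poly}).

Our bound in dimension three is enormous, and we have not made it explicit. It depends on Ramsey's theorem, on the recursion in Section~\ref{sec:rigid}, and on Proposition~\ref{prop:burling}. That proposition is used only to color the graph $\Gamma$ in Lemma~\ref{lem:one}. A direct coloring of $\Gamma$ would make the proof elementary, and would be a first step toward finding the true growth of $f_3$.

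Finally, Proposition~\ref{prop:sharp} shows that $\gamma=\chi$ for closed sets with $\chi\le3$. It would be interesting to know the largest convexity number of a set in $\R^3$ with $\chi=2$, and of a closed set in $\R^3$ with $\chi=4$. These are the first cases in which dimensions three and four differ.

\end{document}
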